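\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\title{Hexagonal Tiling of the Plane by Counting Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Zhu, Wang and Yan proved that a hexagon belongs to one of Reinhardt's three types if it tiles the plane with at least three tiles at each vertex. Their proof relies on a computer enumeration. We give a short proof by hand, based on colouring the sides with two colours and counting how often the corners appear. Convexity is not assumed.
\end{abstract}

\section{Introduction}

The list of three types of convex hexagons that tile the plane comes from the 1918 thesis of Reinhardt \cite{reinhardt}. Bollob\'as \cite{bollobas} studied the problem again in 1963. See \cite{zong} for the wider history, and Rao \cite{rao} for convex pentagons.

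Zhu, Wang and Yan \cite{zwy} pointed out that the two classical treatments leave many cases open, and our attributions to Reinhardt and Bollob\'as follow their account. They supplied a complete proof, which also allows non-convex hexagons. A computer lists all the ways of surrounding one tile by six others, and the resulting linear systems are sorted by rank. Over thirty systems then need individual treatment, and seven of these are only dismissed by a second layer of tiles. We know of no other complete proof; see also the recent discussion in \cite{lwwy}.

The proof in this paper needs no computer and no list of patches. Besides counting, it uses two lemmas of plane geometry and one trigonometric identity.

We adopt the notation of \cite{zwy}. A hexagon is a simple polygon with corners $i\in\mathbb{Z}_6$ in cyclic order. The angle at $i$ is $[i]\in(0,2\pi)$. The side from $i$ to $i+1$ is $\bar{i}$, and its length is $|\bar{i}|$. A {\em Reinhardt hexagon} is one that satisfies one of the following, after a relabelling $i\mapsto c\pm i$:
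\begin{itemize}
\item $H_1$: $[0]+[1]+[2]=2\pi$, $|\bar{2}|=|\bar{5}|$.
\item $H_2$: $[0]+[1]+[3]=2\pi$, $|\bar{1}|=|\bar{3}|$, $|\bar{2}|=|\bar{5}|$.
\item $H_3$: $[1]=[3]=[5]=\frac{2}{3}\pi$, $|\bar{0}|=|\bar{1}|$, $|\bar{2}|=|\bar{3}|$, $|\bar{4}|=|\bar{5}|$.
\end{itemize}
In $H_3$, each angle $\frac{2}{3}\pi$ lies between equal sides, as pictured in \cite{zwy}. (The angle indices in the formula printed there are shifted by one.)

\bigskip

\noindent{\bf Main Theorem} (\cite{zwy}){\bf .}
Suppose congruent copies of a hexagon tile the plane, and each vertex belongs to three or more tiles. Then the hexagon is $H_1$, $H_2$, or $H_3$.

\bigskip

A vertex means a point where some tile has a corner. Tiles may be reflected, and the tiling need not be edge-to-edge. The assumption on vertices always holds for a convex hexagon.

Section \ref{technical} replaces the tiling by an edge-to-edge one in which every kind of vertex has positive frequency, and collects the other tools. Section \ref{proof} proves the theorem. We colour the sides black and white, with sides of equal length coloured alike. If the colour changes four times around the hexagon, then counting fixes the shape of every vertex, and the conclusion follows quickly. This leaves seven patterns of side lengths, which we treat directly. Section \ref{comment} compares the result with \cite{zwy}.

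\section{Technical Preparation}
\label{technical}

Each tile receives its labels from a chosen congruence with the hexagon. We call $x_i=[i]-\frac{2}{3}\pi$ the {\em excess} of the corner $i$. A vertex is {\em regular} if exactly three corners $i,j,k$ fill a neighbourhood of it. Its {\em type} is then the unordered triple $ijk$, and we have
\[
x_i+x_j+x_k=0,\qquad x_0+x_1+\dots+x_5=0.
\]
If all vertices are regular, then the tiling is edge-to-edge.

\begin{lemma}\label{basic}
Under the assumption of the main theorem, the hexagon has a tiling of the plane with only regular vertices, and with the following property. There are disks $D_R$, with radii $R\to\infty$, such that for each type appearing in the tiling, the ratio
\[
\frac{\text{number of vertices of the type in }D_R}{\text{number of tiles meeting }D_R}
\]
has a positive limit.
\end{lemma}

Large regular patches were obtained in \cite{reinhardt,bollobas} for convex hexagons, and in \cite[Lemma 1]{zwy} in general. The passage to positive limits is the idea of Rao \cite[Section 2]{rao}.

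\begin{proof}
At a vertex with $k$ corners, let $\delta$ be minus the sum of their excesses. If the corners fill the angle $2\pi$, then $k\ge 3$ and $\delta=\frac{2}{3}(k-3)\pi$. Otherwise the vertex lies inside a side of one tile, and we have $k\ge 2$ and $\delta=\frac{2}{3}k\pi-\pi$. Thus $\delta=0$ at regular vertices, and $\delta\ge\frac{1}{3}\pi$ at the others. The excesses of a tile add up to $0$, and only $O(R)$ tiles meet the boundary of a disk $D_R$. Hence the sum of $\delta$ over $D_R$ is $O(R)$, and $D_R$ has $O(R)$ irregular vertices. For fixed $r$, the disk $D_R$ contains on the order of $R^2$ disjoint disks of radius $r$. Therefore there are arbitrarily large disks with only regular vertices.

For each such disk, move the tiling so that a tile at the centre goes to a fixed labelled hexagon. Inside the disks, tiles are glued along whole sides. So within any fixed distance from the fixed hexagon, the large disks show only finitely many labelled patches. A diagonal subsequence stabilises to a tiling of the plane with only regular vertices.

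Among all such labelled tilings, take one with the fewest types. If one of its types were missing from arbitrarily large disks, then the same limit process would give a tiling with fewer types. So each of its types appears in every disk of some fixed radius, and the ratios in the lemma are bounded away from $0$ for large $R$. They are also bounded above, and we pass to a convergent subsequence.
\end{proof}

From now on we work in this tiling, and call the limits {\em frequencies}. We count corners in the same way. Since the boundary of $D_R$ is negligible, {\em each of the six corners has total frequency $1$, and the vertices have total frequency $2$}. If some vertices already account for the frequency $1$ of a corner, then by positivity the corner appears in no other type. We say these vertices {\em use up} the corner.

For the next two lemmas, let $z_0,\dots,z_5\in\mathbb{C}$ be the corners in counterclockwise order. Put
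\[
v_k=z_{k+1}-z_k=|\bar{k}|u_k,\qquad\text{so that}\quad u_k=u_{k-1}e^{\ii(\pi-[k])},\quad \sum v_k=0.
\]
Since $0<[0]+[1]+[2]<4\pi$, the equality $u_2=-u_5$ is equivalent to $[0]+[1]+[2]=2\pi$. We write $S(p,q,r)$ for the signed area of a triangle, and
\[
E_k=S(z_{k-1},z_k,z_{k+1})=\tfrac{1}{2}|v_{k-1}||v_k|\sin[k].
\]
The two lemmas are adapted from \cite[Lemmas 2--4]{zwy}. We prove them with signed areas, to cover non-convex hexagons.

\begin{lemma}\label{alt}
Suppose $[1]+[3]+[5]=2\pi$, $|\bar{2}|=|\bar{5}|$, and $\{|\bar{0}|,|\bar{1}|\}=\{|\bar{3}|,|\bar{4}|\}$. Then the hexagon is $H_1$.
\end{lemma}

\begin{proof}
Let $\lambda=-v_2/v_5$, which has modulus $1$. Put
\[
w=z_4-v_2,\qquad z=w+\lambda v_4=z_4+\lambda(z_0-z_4).
\]
The vectors from $w$ to $z_2,z_4,z$ are $-v_3$, $v_2=-\lambda v_5$, $\lambda v_4$. The counterclockwise angle from the first to the second is $[3]$, and from the second to the third is $[5]$. So the angle from the third to the first is $[1]$. By the length equalities, we get
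\[
|z-z_4|=|z_0-z_4|,\quad |z-z_2|=|z_0-z_2|,\quad S(z,z_2,z_4)=E_1+E_3+E_5.
\]
If $z\ne z_0$, then $z$ is the reflection of $z_0$ in the line $z_2z_4$. The area $S(z_0,z_2,z_4)+E_1+E_3+E_5$ of the hexagon would then be $0$. Therefore $z=z_0$, so $\lambda=1$ and $u_2=-u_5$.
\end{proof}

\begin{lemma}\label{sym}
Suppose $|\bar{0}|=|\bar{1}|$, $[0]=[2]$, and $[3]=[5]$.
\begin{enumerate}
\item If $[0]+[1]+[2]=2\pi$, then $|\bar{2}|-|\bar{5}|=(|\bar{3}|-|\bar{4}|)\cos[3]$. In particular, the hexagon is $H_1$ when $|\bar{3}|=|\bar{4}|$.
\item If $[0]+[2]+[4]=2\pi$ and $|\bar{0}|=|\bar{3}|=|\bar{4}|$, then the hexagon is $H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate the hexagon so that $z_2-z_0$ is real. Then $u_0,u_1$ are complex conjugates. By the angle equalities, so are $u_5,u_2$, and so are $u_4,u_3$. The imaginary part of $\sum v_k=0$ is
\[
(|\bar{2}|-|\bar{5}|)\im u_2+(|\bar{3}|-|\bar{4}|)\im u_3=0.
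\]
In (1), we have $u_5=-u_2$. Hence $u_2=\pm\ii$ and $\im u_3=-\cos[3]\im u_2$, and the formula follows.

In (2), we are done by Lemma \ref{alt} if $|\bar{2}|=|\bar{5}|$. Otherwise $u_2=u_5$ is real, and $z_5,z_0,z_2,z_3$ are collinear. Moreover, $u_2=u_5$ means $[0]+[1]+[2]\equiv\pi$, so $[1]\equiv[4]+\pi$ modulo $2\pi$. Then the area of the hexagon is $E_1+E_4=0$, which is absurd.
\end{proof}

\begin{lemma}\label{vertex}
The hexagon is a Reinhardt hexagon if the tiling has a vertex of either of the following kinds.
\begin{enumerate}
\item It consists of three consecutive corners.
\item One of its edges glues $\bar{2}$ to $\bar{5}$, and the third corner is $1$ or $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a vertex $012$, the sides $\bar{5},\bar{0},\bar{0},\bar{1},\bar{1},\bar{2}$ are glued in pairs. Each length occurs an even number of times among them. Hence $|\bar{2}|=|\bar{5}|$, and we get $H_1$.

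In (2), we may assume the third corner is $1$, by $i\mapsto i+3$. The vertex is $012$, $013$, $125$, or $135$. The first is covered by (1). At $013$, the other two edges glue $\bar{0},\bar{3}$ to $\bar{0},\bar{1}$ in some order. Hence $|\bar{1}|=|\bar{3}|$, and we get $H_2$. The relabelling $i\mapsto 2-i$ turns $125$ into $013$. At $135$, the other two edges glue $\bar{3},\bar{4}$ to $\bar{0},\bar{1}$ in some order, and Lemma \ref{alt} applies.
\end{proof}

\begin{lemma}\label{odd}
If all three corners at a vertex belong to $\{k,k+1\}$, then one of its edges glues $\bar{k}$ to a side with another label. Consequently, $k$ or $k+1$ meets a corner outside $\{k,k+1\}$ somewhere in the tiling.
\end{lemma}

\begin{proof}
Exactly three of the six sides at the vertex are $\bar{k}$, and these cannot be paired among themselves. Any other side has an end outside $\{k,k+1\}$.
\end{proof}

An edge is a {\em mirror edge} if the two tiles along it have the same label at each of its ends. Let $iij$ be one end, where $j$ is the corner of the third tile. Let $i'$ be the neighbour of $i$ that is not on the edge. Figure \ref{mirror} shows the following.

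\medskip

\noindent{\bf Mirror rule.} Both sides at $j$ have the length of the side joining $i$ and $i'$. The corners $j-1$ and $j+1$ of the third tile each meet a corner $i'$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \c in {90,210,330}
\draw[shift={(\c:1)}] (30:1) -- (90:1) -- (150:1) -- (210:1) -- (270:1) -- (330:1) -- cycle;
\draw[double] (0,0) -- (0,-1);
\node at (0,0.25) {\scriptsize $j$};
\node at (0.52,0.66) {\scriptsize $j{+}1$};
\node at (-0.52,0.66) {\scriptsize $j{-}1$};
\foreach \x in {1,-1}
{
\node at (0.2*\x,-0.15) {\scriptsize $i$};
\node at (0.866*\x,0.23) {\scriptsize $i'$};
}
\end{tikzpicture}
\caption{One end of a mirror edge (double line).}
\label{mirror}
\end{figure}

\section{Proof of Main Theorem}
\label{proof}

We assume the hexagon is not a Reinhardt hexagon, and derive a contradiction.

A {\em colouring} makes each side black or white, such that sides of equal length have the same colour. Then all the edges of the tiling are coloured. A corner is {\em mixed} if its two sides have different colours. Otherwise it is {\em pure}, and is itself black or white.

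A vertex either has three pure corners of one colour, or has two mixed corners and one pure corner. In the second case, the edge between the mixed corners has the colour opposite to the pure corner. It is a mirror edge if the mixed corners have the same label. The number of mixed corners of the hexagon is even, and it cannot be six because every vertex has a pure corner.

\subsection{Four Mixed Corners}

Suppose some colouring has four mixed corners. They have total frequency $4$, and the vertices have total frequency $2$. Therefore {\em every vertex has two mixed corners and one pure corner}.

The runs of equal colour have cyclic lengths $(1,1,1,3)$, $(2,1,1,2)$, or $(1,2,1,2)$. Up to relabelling and exchanging the colours, these are the colourings in Figure \ref{four}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\foreach \x in {0,1,2}
\foreach \a in {0,...,5}
{
\begin{scope}[xshift=3.2*\x cm]
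\draw[rotate=60*\a] (0:1) -- (60:1);
\node at (60*\a:0.78) {\scriptsize \a};
\end{scope}
}
\foreach \x/\a in {0/1,0/3,1/0,1/1,1/3,2/2,2/5}
\draw[xshift=3.2*\x cm, rotate=60*\a, line width=2] (0:1) -- (60:1);
\end{tikzpicture}
\caption{Colourings with four mixed corners. Thick sides are black.}
\label{four}
\end{figure}

\medskip

\noindent{\em Black sides $\bar{1},\bar{3}$}

\medskip

The pure corners $5,0$ are white, so an edge between two mixed corners at a vertex is black. The white side $\bar{2}$ has mixed corners at both ends. Hence the tile across it has pure corners at both ends, and $\bar{2}$ is always glued to $\bar{5}$. At an end of such an edge, the third corner is mixed. Its white side is glued to $\bar{4}$ or $\bar{0}$, and so is not $\bar{2}$. Therefore the third corner is $1$ or $4$, and Lemma \ref{vertex}(2) gives a contradiction.

\medskip

\noindent{\em Black sides $\bar{0},\bar{1},\bar{3}$}

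\medskip

The pure corners are $1$ and $5$. Take a vertex containing $0$. The relabelling $i\mapsto -i$ exchanges the colours, so we may assume its pure corner is $1$. Then the white side $\bar{5}$ at the corner $0$ is shared with a tile that has a mixed corner at the vertex. The other end of the edge already has the pure corner $5$, so that tile has a mixed corner there too. The only white side with two mixed ends is $\bar{2}$. Again Lemma \ref{vertex}(2) gives a contradiction.

\medskip

\noindent{\em Black sides $\bar{2},\bar{5}$}

\medskip

Each vertex has one black edge, and its third corner is $1$ or $4$. By Lemma \ref{vertex}(2), the edge does not glue $\bar{2}$ to $\bar{5}$. By Lemma \ref{vertex}(1), the vertex is none of $123$, $234$, $450$, $501$. So all black edges are mirror edges.

Apply the mirror rule at the corner $1$ of a tile. We get $|\bar{0}|=|\bar{1}|$, and the corners $0$ and $2$ of the tile meet pure corners with the same label $j$. Hence $00j$ and $22j$ are vertices, and $[0]=[2]$. In the same way, the corner $4$ gives $|\bar{3}|=|\bar{4}|$ and $[3]=[5]$. If $j=1$, then Lemma \ref{sym}(1) applies. If $j=4$, then the mirror rule at $004$ gives $|\bar{0}|=|\bar{3}|$, and Lemma \ref{sym}(2) applies. Both give $H_1$, a contradiction.

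\medskip

We conclude that every colouring has at most two mixed corners. So the sides of each length are consecutive, for otherwise we colour just these sides black. Moreover, there are at most three lengths, for otherwise we colour the first and third groups black. With distinct letters for distinct lengths, the remaining patterns are
\[
a^4bc,\quad a^6,\quad a^2b^2c^2,\quad a^3b^2c,\quad a^4b^2,\quad a^3b^3,\quad a^5b.
\]
Each pattern has only one arrangement, up to relabelling.

\subsection{Patterns $a^4bc$ and $a^6$}

The first pattern was settled by Reinhardt. Let $|\bar{0}|=b$ and $|\bar{1}|=c$. At the corner $1$ of a tile, the third edge is the side $\bar{5}$ or $\bar{1}$ of the tile across $\bar{0}$. It is also the side $\bar{2}$ or $\bar{0}$ of the tile across $\bar{1}$. Only $\bar{5}$ and $\bar{2}$ match. So the vertex is $012$, contradicting Lemma \ref{vertex}(1).

In $a^6$, no three distinct corners have angle sum $2\pi$. Indeed, up to relabelling they would be $012$, $013$, or $135$, giving $H_1$, $H_2$, or (by Lemma \ref{alt}) $H_1$. Bollob\'as showed that such corners exist, and here is a proof. Choose $j$ with $|x_j|$ maximal, so that $x_j\ne 0$. A vertex $jjk$ would need $|x_k|=2|x_j|$. Hence every vertex containing $j$ is $iij$, with $x_i=-\frac{1}{2}x_j$. There is only one such label $i$, since two of them together with $j$ have angle sum $2\pi$. Then $iij$ has frequency $1$, and $i$ has frequency at least $2$, a contradiction.

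\subsection{Patterns $a^2b^2c^2$, $a^3b^2c$ and $a^4b^2$}

Let $\bar{0},\bar{1}$ be the sides of length $b$, and colour only these black. We first show that {\em the corner $1$ appears only in $111$}. In particular, $x_1=0$.

Any other vertex containing $1$ has two mixed corners and is not $012$. So it is $001$ or $221$, and its white edge is a mirror edge. Let $T$ be the tile with the corner $1$ at such a vertex. By the mirror rule, the corners $0$ and $2$ of $T$ each meet a corner $1$. These two vertices are therefore $001$ and $221$, and the sides $\bar{5}$ and $\bar{2}$ of $T$ are mirror edges. We get
\[
[0]=[2],\qquad [0]+[1]+[2]=2\pi,\qquad x_3+x_4+x_5=0.
\]
The other ends of the two mirror edges are $33j$ and $55k$, with $j,k\in\{3,4,5\}$. Both sides at $j$ have length $|\bar{3}|$, and both sides at $k$ have length $|\bar{4}|$.
\begin{itemize}
\item If $j=4$, or $k=4$, or $j=k$, then $x_3=x_5$ and $|\bar{3}|=|\bar{4}|$. Lemma \ref{sym}(1) gives $|\bar{2}|=|\bar{5}|$.
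\item If $(j,k)=(5,3)$, then $|\bar{2}|=|\bar{3}|=|\bar{4}|=|\bar{5}|$.
\item If $(j,k)=(3,5)$, then $x_3=x_5=0$, $|\bar{2}|=|\bar{3}|$, and $|\bar{5}|=|\bar{4}|$. Lemma \ref{sym}(1) gives $|\bar{2}|-|\bar{5}|=-\frac{1}{2}(|\bar{2}|-|\bar{5}|)$.
\end{itemize}
In every case $|\bar{2}|=|\bar{5}|$ and the hexagon is $H_1$. This proves the claim.

\medskip

\noindent{\em Pattern $a^2b^2c^2$}

\medskip

The claim applies to each of the three pairs of equal sides. Hence $x_1=x_3=x_5=0$, and the hexagon is $H_3$.

\medskip

\noindent{\em Pattern $a^3b^2c$}

\medskip

Let $|\bar{2}|=c$. Across $\bar{2}$, a corner $2$ meets $2$ or $3$. In the first case, the third corner has two sides of length $b$, and we get the forbidden vertex $221$. In the second case, the third corner has sides of lengths $a,b$, and is $0$. So $2$ appears only in $023$. This type has frequency $1$ and uses up $0$ and $3$. Then $4$ and $5$ meet no corner outside $\{4,5\}$, contradicting Lemma \ref{odd}.

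\medskip

\noindent{\em Pattern $a^4b^2$}

\medskip

Since $x_1=0$ and the hexagon is not $H_1$, we have $\sigma=x_0+x_2\ne 0$. Call a vertex with mixed corners a {\em notch}. Notches have frequency $1$. Each has one white corner, and one black edge leading to a vertex $111$.

The three notches around a vertex $111$ contain three corners $0$ and three corners $2$. These are paired as $02,02,02$ or as $02,00,22$. In the second case, the white corners at the notches have excesses $-\sigma,-2x_0,-2x_2$. If $x_0\ne x_2$, then these numbers are distinct, and so they are $x_3,x_4,x_5$ in some order. Taking the sum gives $-3\sigma=-\sigma$, which is false. Therefore the white corner at every notch has excess $-\sigma$.

It follows that $x_3,x_4,x_5$ are $-\sigma,g,-g$ in some order, for some $g$. The notches account for the frequency of one corner of excess $-\sigma$. So vertices with three white corners exist, and only the excesses $\pm g$ appear in them. This forces $g=0$. Let $j$ be the white corner of excess $-\sigma$. Then the notches use up $j$, and contain neither of the other two white corners. If $j=4$, then the hexagon is $H_3$. If $j=3$ or $5$, then the other two white corners are adjacent, and meet no corner outside this pair. This contradicts Lemma \ref{odd}.

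\subsection{Pattern $a^3b^3$}

Let $\bar{5},\bar{0},\bar{1}$ be black, and $\bar{2},\bar{3},\bar{4}$ be white. The corners $0,1$ are black, $3,4$ are white, and $2,5$ are mixed. A {\em $d$-vertex} is one with $d$ black edges, and $f_d$ is the frequency of $d$-vertices. Counting the three kinds of corners gives
\[
3f_3+f_2=2,\qquad 3f_0+f_1=2,\qquad f_1+f_2=1.
\]
By Lemma \ref{odd}, each $3$-vertex has an edge that glues $\bar{0}$ to $\bar{1}$ or $\bar{5}$. At the other end of the edge, a black corner meets a mixed corner. This end is a $2$-vertex, and it determines the edge, as the side $\bar{0}$ at its only black corner. So we have an injection from $3$-vertices to adjacent $2$-vertices, and $f_3\le f_2$. Hence $f_2\ge\frac{1}{2}$. Exchanging the colours gives $f_1\ge\frac{1}{2}$. Therefore
\[
f_0=f_1=f_2=f_3=\tfrac{1}{2}.
\]

If $x_0\ne x_1$, then the angle sum forces all $3$-vertices to have the same type. The type is not $000$ or $111$, since a corner cannot have frequency $\frac{3}{2}$. So $\{x_0,x_1\}=\{s,-2s\}$, and the $3$-vertices use up the corner of excess $s$. Hence the black corner at every $2$-vertex has excess $-2s$. If $x_0=x_1$, then both vanish, and the same conclusion holds with $s=0$. Similarly, $\{x_3,x_4\}=\{t,-2t\}$, and the white corner at every $1$-vertex has excess $-2t$.

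If $s=t$, then the broken lines $z_5z_0z_1z_2$ and $z_2z_3z_4z_5$ are similar. Since they have the same ends, we get $a=b$ (this observation is from \cite[$H_{8.5}$, $H_{8.6}$]{zwy}). Therefore $s\ne t$.

We have $x_2+x_5=s+t$. The two mixed excesses add up to $2s$ at a $2$-vertex, and to $2t$ at a $1$-vertex. So in both cases the mixed corners have the same label. After $i\mapsto 1-i$ if necessary, we get $x_2=s$ and $x_5=t$. Moreover, every $2$-vertex is $22j$, and every $1$-vertex is $55k$.

If $j=0$, then by the mirror rule $5$ meets $1$, and so $5$ lies at a $2$-vertex. This is impossible, and therefore $j=1$. Similarly $k=4$. Thus
\begin{equation}\label{angles}
(x_0,\dots,x_5)=(s,-2s,s,t,-2t,t).
\end{equation}
By Lemma \ref{sym}(1), the hexagon is $H_1$, a contradiction.

\subsection{Pattern $a^5b$}

Let $\bar{5}$ be the only black side, with $|\bar{5}|=b$. Put $s=x_0$ and $t=x_5$. After $i\mapsto 5-i$ if necessary, we have $|t|\le|s|$. Since the hexagon is not $H_1$ or $H_2$, we know
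\begin{equation}\label{forbid}
x_j\ne -(s+t)\quad\text{for }j=1,2,3,4.
\end{equation}
So $0$ never meets $5$ along a black edge. Every black edge is a mirror edge, with ends $00j$ and $55k$, where $x_j=-2s$ and $x_k=-2t$. Each of the two kinds of ends has frequency $\frac{1}{2}$. By \eqref{forbid}, we have $s\ne t$, and hence $s\ne 0$. Therefore $x_1,\dots,x_4$ are $-2s,-2t,g,h$ in some order, with $g+h=s+t$.

\medskip

\noindent{\em The excesses $g,h$ are $s,t$}

\medskip

Suppose not. Then $g,h\notin\{s,t\}$. By \eqref{forbid}, $g$ and $h$ do not both vanish, and we may assume $g\ne 0$. Consider a vertex with three white corners, of excesses $g,y,y'$. We have $y\ne h$, for otherwise $y'=-(s+t)$. Likewise $y'\ne h$. If $y=g$, then $y'=-2g$ is none of $-2s,-2t,g,h$, which is impossible. So $y,y'\notin\{g,h\}$.

At vertices with three white corners, the excess $g$ has frequency at least $1$. We have just seen that the excesses outside $\{g,h\}$ then have frequency at least $2$ there. But these can only be $-2s$ and $-2t$, and the ends of the black edges leave only $\frac{1}{2}$ for each. This is a contradiction.

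\medskip

\noindent{\em Two families of corners}

\medskip

The six excesses are now $s,s,-2s,t,t,-2t$. By \eqref{forbid}, none of them is $-(s+t)$. In particular, $\{s,-2s\}$ and $\{t,-2t\}$ are disjoint. Accordingly, we have three {\em $s$-corners} and three {\em $t$-corners}.

A vertex containing the excess $t$ cannot contain $s$. It is not $(t,-2s,-2s)$ either, because $|t|\le|s|$ and $s\ne 0$. So it is $(t,t,-2t)$. If $t\ne 0$, then these vertices have frequency $1$ and use up the corner of excess $-2t$. Whether or not $t=0$, we conclude that {\em an $s$-corner never meets a $t$-corner}.

Fix a black edge with ends $00j$ and $55k$. By the mirror rule, $j-1$ and $j+1$ are in the family of the corner $1$, while $k-1$ and $k+1$ are in the family of the corner $4$.

Suppose $1$ is an $s$-corner. Then $j-1,j,j+1$ are the three $s$-corners. They include $0$ but not $5$, so $j=1$. Then $4$ is a $t$-corner, and the same argument gives $k=4$. We get \eqref{angles}, and Lemma \ref{sym}(1) gives $H_1$. The same happens if we start by supposing that $4$ is a $t$-corner.

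Therefore $1$ is a $t$-corner and $4$ is an $s$-corner. Since $j$ is an $s$-corner between two $t$-corners, the $s$-corners are not $0,3,4$. So they are $0,2,4$, and we have $j\in\{2,4\}$ and $k\in\{1,3\}$.
\begin{itemize}
\item If $(j,k)=(4,1)$, then the excesses are $(s,-2t,s,t,-2s,t)$, and Lemma \ref{sym}(2) gives $H_1$.
\item If $(j,k)=(4,3)$, then by the mirror rule two corners $4$ meet. Both have excess $-2s$, and the third is an $s$-corner. This forces $s=0$, which is false.
\item If $(j,k)=(2,1)$, then two corners $1$ meet, and similarly $t=0$. Then $x_1=x_3=0$, and the excesses are the same as for $(j,k)=(2,3)$.
\end{itemize}
What remains is $(x_0,\dots,x_5)=(s,t,-2s,-2t,s,t)$.

\medskip

\noindent{\em The last hexagon}

\medskip

This is $H_{8.7}$ of \cite{zwy}, and we finish with the calculation used there. The angles are $\alpha,\beta,2\pi-2\alpha,2\pi-2\beta,\alpha,\beta$. With $u_5=1$, the directions $u_0,\dots,u_4$ of the five sides of length $a$ are
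\[
-e^{-\ii\alpha},\quad e^{-\ii(\alpha+\beta)},\quad -e^{\ii(\alpha-\beta)},\quad e^{\ii(\alpha+\beta)},\quad -e^{\ii\beta}.
\]
The imaginary part of $\sum v_k=0$ gives
\[
0=\sin\alpha-\sin\beta-\sin(\alpha-\beta)
=-4\sin\tfrac{\alpha}{2}\sin\tfrac{\beta}{2}\sin\tfrac{\alpha-\beta}{2}.
\]
Since $0<\alpha,\beta<2\pi$, we get $\alpha=\beta$, contradicting $s\ne t$. This completes the proof of the main theorem. \qed

\section{Comments}
\label{comment}

The enumeration in \cite{zwy} yields an additional local fact: two layers of regular tiling around one tile already force a Reinhardt hexagon. Our argument does not recover this, because frequencies refer to the whole plane. In exchange, frequencies exclude the exceptional hexagons of \cite{zwy} in groups, and we never have to find them. The equal supply of all corners is also used, together with a computer search, for pentagons in \cite{rao} and for hyperbolic heptagons in \cite{lwwy}.

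Finally, we explain the extra assumptions in Lemma \ref{sym}. Take the non-convex hexagon with corners $0,\dots,5$ at
\[
(1,0),\quad (2,-1),\quad (3,0),\quad (6,0),\quad (3,2),\quad (0,0).
\]
It satisfies $|\bar{0}|=|\bar{1}|$, $|\bar{3}|=|\bar{4}|$, $[0]=[2]$, and $[3]=[5]$, yet $|\bar{2}|=3$ and $|\bar{5}|=1$. So \cite[Lemma 2]{zwy}, which deduces $|\bar{2}|=|\bar{5}|$ from these four equalities, needs an exception when the corners $5,0,2,3$ are collinear. Its two applications in \cite{zwy} are unaffected, since they are covered by the two parts of Lemma \ref{sym}.

\begin{thebibliography}{9}

\bibitem{bollobas}
B.~Bollob\'as.
Filling the plane with congruent convex hexagons without overlapping.
{\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 6:117--123, 1963.

\bibitem{lwwy}
C.~Li, E.~Wang, J.~Wu, M.~Yan.
Tiling of hyperbolic surface by maximal number of tiles.
arXiv:2611.11369, 2026.

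\bibitem{rao}
M.~Rao.
Exhaustive search of convex pentagons which tile the plane.
arXiv:1708.00274, 2017.

\bibitem{reinhardt}
K.~Reinhardt.
{\em \"Uber die Zerlegung der Ebene in Polygone}.
Dissertation, Universit\"at Frankfurt, 1918.

\bibitem{zwy}
Z.~Zhu, E.~Wang, M.~Yan.
Hexagonal tiling of the plane.
arXiv:2508.01404, 2025.

\bibitem{zong}
C.~Zong.
Can you pave the plane nicely with identical tiles.
arXiv:1803.06610, 2018.

\end{thebibliography}

\end{document}
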